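\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\epsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\def\curl{{\rm curl}\,}
\def\dive{{\rm div}\,}

\title[Stable disappearing solutions]{Stable Disappearing Solutions for Symmetric Hyperbolic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a sign criterion for a real symmetric hyperbolic system with a time independent analytic dissipative boundary condition to have disappearing solutions, that is, nonzero solutions which vanish after a finite time. One sign gives existence and the other gives backward uniqueness. Consequently, every elliptic system, outside every analytic obstacle, has disappearing solutions for a nonempty open set of analytic strictly dissipative boundary conditions. For Maxwell's equations in a homogeneous dielectric such an open set exists if and only if the medium is anisotropic. For a convected acoustic system we find an open set of smooth impedances.
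\end{abstract}

\maketitle

\noindent Key words: disappearing solutions, dissipative boundary conditions, backward uniqueness, Maxwell equations

\smallskip
\noindent MSC2020: Primary 35L50, Secondary 35A02, 35P25, 35Q61

\section{Introduction.}

This paper asks when a time independent dissipative boundary condition can absorb a wave completely in finite time. A nonzero solution of finite energy is called {\it disappearing} if it vanishes identically for $t\ge T$. Such solutions exist exactly when the semigroup fails to be injective. They send no energy to infinity, and their role in scattering theory is described in \cite{M} and \cite[Chapter IV]{P1}.

On a half line the answer is elementary. The boundary condition says that the waves leaving the boundary are a matrix $R$ times the waves arriving. Disappearing solutions exist if and only if $\det R=0$, and a small change of $R$ destroys them.

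In higher dimensions few examples are known. Majda \cite{M} found that incoming spherical solutions of the wave equation disappear outside a ball for one special boundary condition. For systems,
\begin{equation}\label{eq:system}
\partial_tu\ =\ A(\partial)u\ :=\ \sum_{j=1}^dA_j\,\partial_ju\qquad{\rm in}\ \ \R_+\times\Omega,
\end{equation}
a maximal dissipative condition on $\Gamma=\partial\Omega$ is again given by a reflection matrix $R(x)$. Georgiev \cite{G} proved that for analytic data there are no disappearing solutions if the set
$$
\Gamma_0\ :=\ \{x\in\Gamma\,:\,\det R(x)=0\}
$$
is empty (see also \cite[Section 3]{P2}). For Maxwell's equations, Colombini, Petkov and Rauch \cite{CPR1} constructed exponentially decaying solutions, and disappearing solutions for a time dependent condition. They left the time independent case open, and the difficulty of finding disappearing solutions for systems is stressed in \cite{P2}. Later work has treated backward uniqueness for the wave equation \cite{Re} and, above all, the exponentially decaying solutions, which persist under perturbation \cite{CPR2}, \cite{P2}, \cite{P3}.

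We show that disappearing solutions can persist too. In Section \ref{sec:det} we define a vector field $b$ tangent to $\Gamma$, computed by linear algebra from $R(x)$ and the normal, and we set
$$
\beta\ :=\ -\,b\cdot\nabla\det R .
$$
Our main result is the following criterion for real analytic $\Gamma$ and $R$.

\smallskip
\noindent$\bullet$ {\it If $\beta>0$ at some point of $\Gamma_0$, there are disappearing solutions} (Theorem \ref{thm:exist}).

\noindent$\bullet$ {\it If $\beta<0$ at every point of $\Gamma_0$, there are none} (Theorem \ref{thm:unique}).
\smallskip

\noindent
The boundary may be characteristic, and the nonzero speeds may change multiplicity. Both conditions are open in the $C^1$ topology on analytic $R$. By Theorem \ref{thm:open}, the first one is satisfied by suitable small $R$, for every elliptic system and every obstacle. To our knowledge no open set of boundary conditions with disappearing solutions was known. For a class of systems which includes isotropic elasticity with Poisson ratio $\ne1/3$, the two conditions together cover a dense set, so the criterion is generically necessary and sufficient.

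For Maxwell's equations we prove in Theorem \ref{thm:maxwell} that disappearing solutions occur for an open set of analytic boundary conditions exactly when the permittivity is anisotropic. In vacuum there are examples (Remark \ref{rem:vacuum}), but they are nowhere dense. In Section \ref{sec:smooth} we treat one system for which analyticity is not needed.

The reason for the criterion is geometric. The Lopatinski determinant of the time reversed problem defines rays on $\R\times\Gamma$. Boundary waves which outrun the interior waves are familiar in weakly stable mixed problems \cite{CP}, \cite{BRSZ}. Over $\Gamma_0$ there are rays of infinite speed. Along such a ray $t$ has a local maximum if $\beta>0$, and a wave which follows the ray ends there. If $\beta<0$ the ray continues into the future.

The model for this is the theory of null solutions and of Holmgren's theorem at interior characteristic points, due to Goursat, H\"ormander, Zachmanoglou, Bony and Sj\"ostrand (see \cite{SR} and \cite[Sections 8.5, 8.6]{H}). Our estimates adapt the analytic symbols of Boutet de Monvel and Kr\'ee \cite{BK} and Sj\"ostrand's treatment of transport equations \cite[Section 9]{S} to boundary layers.

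The criterion does not decide the case $\max_{\Gamma_0}\beta=0$, which contains the absorbing condition $R\equiv0$. We also do not know in general whether it holds for data which are only smooth.

\section{The determinant of the backward problem.}\label{sec:det}

Let $d\ge2$. The $A_j$ are constant real symmetric matrices, and $A(\xi)=\sum A_j\xi_j$ has constant rank $2p>0$ for $\xi\ne0$. Then $A(\xi)$ has $p$ positive and $p$ negative eigenvalues. The system is {\it elliptic} if $A(\xi)$ is invertible for $\xi\neq0$. The domain $\Omega\subset\R^d$ is bounded or exterior, with smooth compact boundary $\Gamma$ and outward unit normal $n(x)$. Boundary conditions are real, so it suffices to consider real solutions. For functions on $\Gamma$, $\nabla$ is the tangential gradient.

Let $P_\pm(x)$ be the orthogonal projections on the positive and negative spectral subspaces $\Sigma_\pm(x)$ of $A(n(x))$, and set $u_\pm:=|A(n)|^{1/2}P_\pm u$. Then
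\begin{equation}\label{eq:flux}
\langle A(n)u,w\rangle\ =\ u_+\cdot w_+-u_-\cdot w_-\,.
\end{equation}
The maximal dissipative boundary conditions for \eqref{eq:system} are
\begin{equation}\label{eq:bc}
u_+=R(x)\,u_-\quad{\rm on}\ \ \Gamma,\qquad R(x):\Sigma_-(x)\to\Sigma_+(x),\quad\|R(x)\|\le1 .
\end{equation}
We assume that $R$ is smooth. The condition is strictly dissipative if $\|R(x)\|<1$.

We use the following facts from \cite{LP}, \cite{Ra}. On $\cH:=\{u\in L^2(\Omega):A(\partial)u\in L^2(\Omega)\}$ the traces $u_\pm$ are continuous with values in $H^{-1/2}(\Gamma)$, and Green's formula holds against smooth functions of bounded support. The operator $G=A(\partial)$ with domain $\{u\in\cH:u_+=Ru_-\}$ generates a contraction semigroup $V(t)$. Its adjoint is $-A(\partial)$ with the condition $u_-=R^tu_+$. This is a problem of the same type, with $\Sigma_+$ and $\Sigma_-$ exchanged. In particular $G_0:=-A(\partial)$ with the condition $u_-=0$ generates a contraction semigroup.

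With $s=T-t$, equation \eqref{eq:system} becomes
\begin{equation}\label{eq:back}
\partial_sv+A(\partial)v\ =\ 0 .
\end{equation}
Its solutions will be $C^1$ in $s$ with values in $L^2$ and continuous with values in $\cH$. Where $v_-=0$ the boundary term in the energy inequality has the good sign. This gives the usual finite speed of propagation, which we need in two forms.

\smallskip
\noindent(F1) If $v(0)=0$, then $v(s)$ is supported within distance $Cs$ of the supports of the traces $v_-(s')$, $0\le s'\le s$.

\smallskip
\noindent(F2) Let $x_0\in\overline\Omega$ and let $\psi$ be smooth with $\psi(x_0)=s_0$ and $\|A(\nabla\psi(x_0))\|<1$. Suppose that near $(s_0,x_0)$ one has $v=0$ for $s<\psi(x)$ and $v_-=0$ on $\Gamma$. Then $v=0$ near $(s_0,x_0)$.

\begin{lemma}\label{lem:laplace}
If $k$ is a compactly supported distribution on $\R$ and $\hat k(\lambda):=\langle k,e^{-\lambda s}\rangle=O(e^{-c\lambda})$ for real $\lambda\to+\infty$, then $k=0$ for $s<c$.
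\end{lemma}

\begin{proof}
For large $N$ the function $(1+\lambda)^{-N}e^{c\lambda}\hat k(\lambda)$ has exponential type in ${\rm Re}\,\lambda\ge0$ and is bounded on the imaginary and positive real axes. The Phragm\'en--Lindel\"of theorem in the two quadrants shows that it is bounded. The Paley--Wiener--Schwartz theorem gives the result.
\end{proof}

For $x\in\Gamma$ and $\eta$ tangent to $\Gamma$ at $x$, consider the problem on the half line
\begin{equation}\label{eq:ode}
\big(I-A(\eta)\big)w-A(n(x))\,\partial_Zw\ =\ F\quad{\rm in}\ \ Z>0,\qquad w_-(0)=g .
\end{equation}

\begin{lemma}\label{lem:ode}
There are $\delta,\eta_0>0$ with the following property. For $|\eta|<\eta_0$ and $0\le\delta'\le\delta$, problem \eqref{eq:ode} is uniquely solvable in the space of continuous functions with norm $\sup e^{\delta'Z}|w|$, for every $F$ in that space. Write $w=Kg+\cG F$. The operators $K,\cG$ are uniformly bounded and smooth in $(x,\eta)$. Where $\Gamma$ is analytic they extend holomorphically, with neighborhoods and bounds independent of $\delta'$.
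\end{lemma}

\begin{proof}
Let $\eta=0$. On ${\rm Ker}\,A(n)$ the equation reads $w=F$. On $\Sigma_\pm$ it reads $\partial_Zw=A(n)^{-1}(w-F)$. Integrate from $0$ on $\Sigma_-$ and from $+\infty$ on $\Sigma_+$. The kernels decay at a rate $2\delta$ if $\delta$ is small. Since the rank is constant, the spectral projections extend holomorphically in $x$, and the same bounds hold for nearby complex $x$. For small $\eta$ use a Neumann series.
\end{proof}

Define $S(x,\eta):\Sigma_-\to\Sigma_+$ by $Sg:=(Kg)_+(0)$. Then $S(x,0)=0$. Write $S'[\eta]$ for the part of $S$ linear in $\eta$. If $A(n)e=-\mu e$ and $A(n)f=\mu'f$ with $\mu,\mu'>0$, then
\begin{equation}\label{eq:Sprime}
\langle S'[\eta]e,f\rangle\ =\ \frac{\sqrt{\mu\mu'}}{\mu+\mu'}\ \langle A(\eta)e,f\rangle .
\end{equation}
Indeed, at $\eta=0$ one has $Ke=\mu^{-1/2}\exp(-Z/\mu)\,e$. The component $k(Z)$ along $f$ of the first order correction is the bounded solution of $k-\mu'k'=\mu^{-1/2}\exp(-Z/\mu)\langle A(\eta)e,f\rangle$, and the left side of \eqref{eq:Sprime} is $\sqrt{\mu'}\,k(0)$.

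The Lopatinski determinant of \eqref{eq:back}, \eqref{eq:bc} is
$$
L(x,\eta)\ :=\ \det\big(R(x)-S(x,\eta)\big),
$$
computed in orthonormal bases. Its sign can be chosen continuously on $\Gamma$. In fact $\det\Sigma_\pm$ come from two real line bundles on the unit sphere which are exchanged by the antipodal map, and such bundles are isomorphic. Set
\begin{equation}\label{eq:beta}
a(x):=L(x,0)=\det R(x),\qquad b(x):=\nabla_\eta L(x,0),\qquad\beta:=-\,b\cdot\nabla a .
\end{equation}
If $R(x)$ has corank at least two, then $\beta(x)=0$. If the corank is one, take unit vectors $e\in{\rm Ker}\,R(x)$ and $f\in{\rm Ker}\,R(x)^t$. The differential of $\det$ at $R(x)$ is $M\mapsto c\,\langle Me,f\rangle$ with $c\ne0$. Hence, with the tangent vector $\alpha:=\langle(\nabla R)e,f\rangle$,
\begin{equation}\label{eq:beta2}
\nabla a\ =\ c\,\alpha,\qquad\beta\ =\ c^2\,\langle S'[\alpha]e,f\rangle .
\end{equation}

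Finally consider the adjoint problem. Let $w^*$ be a bounded solution of $(I-A(\eta))w^*+A(n)\partial_Zw^*=0$, which is the homogeneous equation \eqref{eq:ode} for $-A$ and $-\eta$. Then $\langle A(n)Kg,w^*\rangle$ is constant in $Z$ and tends to zero. By \eqref{eq:flux}, $w^*_-(0)=S(x,\eta)^tw_+^*(0)$. So the adjoint problem has
\begin{equation}\label{eq:adjoint}
L^*(x,-\eta)\ =\ L(x,\eta),\qquad\beta^*\ =\ -\beta .
\end{equation}

\section{Boundary layers with exponentially small error.}\label{sec:layer}

In this section $\Gamma$, $R$ and a function $\phi$ on $\Gamma$ are real analytic near $x_0$, and $|\nabla\phi(x_0)|<\eta_0$. Take analytic coordinates $y$ on $\Gamma$ centered at $x_0$, extended as constants along the normals, and analytic frames of $\Sigma_\pm$. With $z={\rm dist}(x,\Gamma)$,
$$
A(\partial)\ =\ -A(n(y))\,\partial_z+\sum_kB_k(y,z)\,\partial_{y_k}.
$$
Put $h=1/\lambda$ and $Z=\lambda z$. Then
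$$
\big(\lambda+A(\partial)\big)\big(e^{-\lambda\phi(y)}w(y,\lambda z)\big)\ =\ \lambda\,e^{-\lambda\phi}\,(\cP+\cQ)w,
$$
where $\cP=I-A(\nabla\phi)-A(n)\partial_Z$ and
$$
\cQ\ =\ \sum_kB_k(y,hZ)\,h\partial_{y_k}-\sum_k\big(B_k(y,hZ)-B_k(y,0)\big)\,\partial_{y_k}\phi\ =\ \sum_{l\ge1}h^l\cQ_l\,.
$$

A {\it profile} is a formal series $w=\sum_{j\ge0}h^jw_j(y,Z)$ whose coefficients are smooth in $Z\ge0$, holomorphic in $y$ in a fixed neighborhood of $0$, and satisfy
\begin{equation}\label{eq:gevrey}
|w_j(y,Z)|\ \le\ M\,C^j\,j!\ e^{-\delta Z/2}.
\end{equation}
We look for profiles which solve, as formal series,
\begin{equation}\label{eq:formal}
(\cP+\cQ)w=0,\qquad(Rw_--w_+)\big|_{Z=0}=q(y).
\end{equation}

\begin{lemma}\label{lem:profile}
{\rm(i)} If $L(x_0,\nabla\phi(x_0))\ne0$, then \eqref{eq:formal} has a solution for every polynomial $q$. The neighborhood and the constant $C$ do not depend on $q$.

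{\rm(ii)} If $L(x,\nabla\phi(x))\equiv0$ and $\nabla_\eta L(x_0,\nabla\phi(x_0))\ne0$, then \eqref{eq:formal} with $q=0$ has a solution with $(w_0)_-(0,0)\ne0$.
\end{lemma}

\begin{proof}
{\it The norms.} For $0\le\sigma<1$ let $D_\sigma:=\{y\in\C^{d-1}:\sum|y_k|<r(1-\sigma)\}$. Fix $r$ so small that all analytic coefficients below are bounded and holomorphic on $D_0$. Define
$$
N_j(w):=\sup_{0<\sigma<1}\ \sigma^j\sup_{D_\sigma\times\R_+}e^{\delta(1-\sigma)Z}|w_j|,
\qquad
\|w\|_\rho:=\sum_j\frac{\rho^j}{j!}\,N_j(w).
$$
Series with finite norm, whose coefficients are continuous in $Z$ and holomorphic in $y$, form a Banach space. For series independent of $Z$ omit the exponential. Taking $\sigma=1/2$ shows that a finite norm implies \eqref{eq:gevrey} with $C=2/\rho$.

Say that an operator has {\it order $k$} if it raises the lowest power of $h$ by at least $k$ and its norm is $O(\rho^k)$ as $\rho\to0$. Orders add under composition. Multiplication by analytic functions of $y$, restriction to $Z=0$, and the operators $K,\cG$ at $\eta=\nabla\phi(y)$ have order $0$.

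The operators $h$, $h\partial_{y_k}$ and $hZ$ have order $1$. This is clear for $h$. For the others, passing from the index $\sigma'$ to $\sigma>\sigma'$ costs a factor at most $C'/(\sigma-\sigma')$, by Cauchy's inequality or by the change of weight. The choice $\sigma'=\sigma j/(j+1)$, or $\sigma'\to0$ if $j=0$, bounds $N_{j+1}$ of the image by $3C'(j+1)N_j(w)$. Summing the Taylor series of $B_k$, we find that $\cQ$ has order $1$ and $\cQ-h\cQ_1$ has order $2$.

We also need $\cJ:=h^{-1}\int_0^{y_1}$, acting on series independent of $Z$ which start with $h^2$. If $y=(y_1,y')\in D_\sigma$ and $0\le\vartheta\le1$, then $(\vartheta y_1,y')\in D_{\sigma+(1-\vartheta)|y_1|/r}$. Therefore, on $D_\sigma$ and for $j\ge2$,
$$
\Big|\int_0^{y_1}g_j\Big|\ \le\ rN_j(g)\int_\sigma^\infty\frac{d\sigma'}{\sigma'^{\,j}}\ =\ \frac{rN_j(g)}{j-1}\,\sigma^{1-j}.
$$
Thus $\|\cJ\|\le2r/\rho$, and $\cJ\cR$ has order $1$ whenever $\cR$ has order $2$.

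{\it Reduction to the boundary.} For small $\rho$ and a series $g(y)$ set $w:=(I+\cG\cQ)^{-1}Kg$. Then $(\cP+\cQ)w=0$ and $w_-|_{Z=0}=g$. The $w_j$ are smooth in $Z$, by induction from \eqref{eq:ode}. Differentiating \eqref{eq:ode} with respect to the coordinates $\eta_k$ dual to $y_k$ gives $\partial_{\eta_k}K=\cG B_k(y,0)K$. Hence $\cT g:=(Rw_--w_+)|_{Z=0}$ has the form
\begin{equation}\label{eq:T}
\cT\ =\ (R-S)+h\Big(\sum_k(\partial_{\eta_k}S)\,\partial_{y_k}+T_1(y)\Big)+\big(\text{order }2\big).
\end{equation}
Here $T_1$ is an analytic matrix, and $S$ and its derivatives are evaluated at $\eta=\nabla\phi(y)$. In case (i), $R-S$ is invertible. So $\cT$ is invertible for small $\rho$, and we take $g=\cT^{-1}q$.

{\it Case} (ii). Choose the coordinates at the outset so that the vector field $\nabla_\eta L(x,\nabla\phi)$ is $\partial_{y_1}$. Since $L=0$ and $\nabla_\eta L\ne0$, the matrix $R-S$ has rank $p-1$. After an analytic change of frames it equals ${\rm diag}(0,I_{p-1})$. The $(1,1)$ entry of $\partial_{\eta_k}S$ is then $\partial_{\eta_k}L$ times a nonvanishing factor independent of $k$. Split $g=(g',g'')$ with $g'$ scalar. Then
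$$
\cT=\begin{pmatrix}\cT_{11}&\cT_{12}\\ \cT_{21}&I+\cT_{22}\end{pmatrix},
$$
where each $\cT_{ij}$ has order $1$. Solve the second row of $\cT g=0$ by $g''=-(I+\cT_{22})^{-1}\cT_{21}g'$. After division by the nonvanishing factor, the first row becomes
$$
h\big(\partial_{y_1}+c(y)\big)g'+\big(\text{order }2\big)g'\ =\ 0 .
$$
Substituting $g'=\exp(-\int_0^{y_1}c)\,\tilde g$ gives $h\partial_{y_1}\tilde g+\cR\tilde g=0$ with $\cR$ of order $2$. For small $\rho$ this has the solution $\tilde g=(I+\cJ\cR)^{-1}1$, whose leading coefficient is $1$.
\end{proof}

\begin{lemma}\label{lem:truncate}
Let $w$ be a profile with $(\cP+\cQ)w=0$. Set $\eps=1/(4C)$ and $w^\lambda:=\sum_{j\le\eps\lambda}\lambda^{-j}w_j$. There is $z_0>0$ such that for real $y$ near $0$, $0\le Z\le\lambda z_0$ and $\lambda\to\infty$,
$$
w^\lambda=O(e^{-\delta Z/2}),\qquad(\cP+\cQ)w^\lambda=O(2^{-\eps\lambda}).
$$
Neither $z_0$ nor the neighborhood depends on $M$.
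\end{lemma}

\begin{proof}
For $j\le\eps\lambda$ one has $(Ch)^jj!\le4^{-j}$, which gives the first bound. The residual is the sum of the terms $h^{j+l}\cQ_lw_j$ with $j\le\eps\lambda<j+l$. Cauchy's inequalities give $|\cQ_lw_j|\le C_1^l(1+Z)^lMC^jj!$ in a smaller neighborhood. If $z_0$ is small and $\lambda$ is large, then $C_1h(1+Z)\le1/4$. Each term is then at most $M4^{-j-l}$, and summation gives the second bound.
\end{proof}

Below, $\chi(y)$ and $\chi_1(z)$ are smooth cutoffs, equal to $1$ near $0$ and with sufficiently small supports.

\section{Disappearing solutions.}

\begin{theorem}[Existence]\label{thm:exist}
Suppose that $\Gamma$ and $R$ are real analytic near a point $x_0\in\Gamma$ where $\det R(x_0)=0$ and $\beta(x_0)>0$. Then for every $T>0$ and every neighborhood $U$ of $x_0$, the space of data $u_0\in L^2(\Omega)$ supported in $U$ with $V(T)u_0=0$ is infinite dimensional.
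\end{theorem}

\begin{proof}
We solve \eqref{eq:back} with prescribed $v_-$, which is a well posed problem, and choose $v_-$ so that \eqref{eq:bc} holds for a short time.

{\it The phase.} Since $\beta(x_0)\ne0$, there are analytic coordinates with $\Gamma_0=\{y_1=0\}$ and $b(x_0)=\partial_{y_1}$. The noncharacteristic Cauchy problem
\begin{equation}\label{eq:eikonal}
L(x,\nabla\phi)=0,\qquad\phi(0,y')=|y'|^2,\qquad\nabla\phi(0)=0
\end{equation}
has a real analytic solution near $0$. Differentiating the equation at $0$ gives $\partial_{y_k}a+\partial_{y_1}\partial_{y_k}\phi=0$. So the Hessian of $\phi$ at $0$ is ${\rm diag}(\beta(x_0),2,\dots,2)$, and $\phi\ge c|y|^2$ on ${\rm supp}\,\chi$.

{\it The solution.} Take $w$ from Lemma \ref{lem:profile}(ii), and let $g_j(y):=(w_j)_-(y,0)$. With $Y_j(s):=\max(s,0)^j/j!$ and $s_0:=1/(4C)$, define
$$
g(s,y)\ :=\ \chi(y)\sum_{j\ge0}g_j(y)\,Y_{j+3}\big(s-\phi(y)\big),\qquad0\le s\le s_0 .
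$$
By \eqref{eq:gevrey} the series converges in $C^2$. Choose a $C^2$ function $\tilde v$ on $[0,s_0]\times\overline\Omega$ of bounded support, with $\tilde v(0)=0$ and $\tilde v_-=g$. Then
$$
v(s)\ :=\ \tilde v(s)-\int_0^se^{(s-s')G_0}\big(\partial_s+A(\partial)\big)\tilde v(s')\,ds'
$$
solves \eqref{eq:back} with $v(0)=0$ and $v_-=g$.

{\it The boundary condition.} Write $\hat v:=\int_0^{s_0}e^{-\lambda s}v\,ds$, and compare it with
$$
W\ :=\ \lambda^{-4}\chi(y)\,\chi_1(z)\,e^{-\lambda\phi(y)}\,w^\lambda(y,\lambda z).
$$
One has $(\lambda+A(\partial))\hat v=-e^{-\lambda s_0}v(s_0)$. Also $(\lambda+A(\partial))W=O(e^{-c\lambda})$ in $L^2$ for some $c>0$. This follows from Lemma \ref{lem:truncate}, since $\phi$ or $z$ has a positive lower bound wherever a cutoff is differentiated.

Next, $\hat v_--W_-=O(e^{-c\lambda})$ in $C^1(\Gamma)$. Indeed, the terms of $g$ with $j>\eps\lambda$ have sum $O(2^{-\eps\lambda})$ in $C^1$. The Laplace transforms over $[0,\infty[$ of the other terms add up to $W_-$. Their parts over $[s_0,\infty[$ have sum $O(e^{-\lambda s_0/2})$ in $C^1$, because
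$$
\int_{s_0}^\infty e^{-\lambda s}\,Y_k(s-\phi)\,ds\ \le\ e^{-\lambda s_0/2}\,(2/\lambda)^{k+1}
$$
and $(2C/\lambda)^jj!\le2^{-j}$ for $j\le\eps\lambda$.

Subtracting an exponentially small $C^1$ function puts $\hat v-W$ in the domain of $G_0$. The bound $\|(\lambda-G_0)^{-1}\|\le1/\lambda$ now gives $\hat v-W=O(e^{-c\lambda})$ in $\cH$, with a smaller $c$. Since $W_+=RW_-$,
$$
\hat v_+-R\,\hat v_-\ =\ O(e^{-c\lambda})\qquad{\rm in}\ \ H^{-1/2}(\Gamma).
$$
Pair with test functions and apply Lemma \ref{lem:laplace}. It follows that $v_+=Rv_-$ for $0\le s\le\min(c,s_0)$.

{\it Conclusion.} For these $s$ one has $V(t)v(s)=v(s-t)$ when $0\le t\le s$. In particular $V(s)v(s)=0$. Since $g(s,0)\sim g_0(0)s^3/6$, $v(s)\ne0$ for all small $s>0$. These vectors are linearly independent, because they disappear at different times. By (F1) their supports shrink to $x_0$ as $s\to0$.
\end{proof}

\section{No disappearing solutions.}\label{sec:unique}

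In this section $\Gamma$ and $R$ are real analytic. Suppose that $V(t)u_0$ is a disappearing solution. After mollification in $t$, we may assume that $u_0$ is in the domain of $G$. Let $T>0$ be the first time at which $V(T)u_0=0$, and put $v(s):=V(T-s)u_0$ for $s\le T$.

By (F1), the support $X$ of $v$ in $]-\infty,T]\times\overline\Omega$ is compact. The minimum of $s$ on $X$ is $0$. Define the lower semicontinuous function
$$
\tau(x)\ :=\ \inf\{s:(s,x)\in X\}\ \in\ [0,\infty],\qquad x\in\Gamma .
$$
The first lemma is a Holmgren theorem at the boundary.

\begin{lemma}\label{lem:holmgren}
One has $\min\tau=0$. If $\psi\in C^\infty(\Gamma)$ has small $C^1$ norm and $\tau-\psi$ attains its minimum at $x_0$, then $L(x_0,\nabla\psi(x_0))=0$.
\end{lemma}

\begin{proof}
Extend $\psi$ to $\overline\Omega$ with small $C^1$ norm, as a constant along the normals near $\Gamma$. A point $(s_0,x_0)$ which minimizes $s-\psi(x)$ on $X$ has $s_0<T/2$, and (F2) shows that $x_0\in\Gamma$. So these points are exactly the points $(\tau(x_0),x_0)$ where $x_0$ minimizes $\tau-\psi$. The case $\psi=0$ gives $\min\tau=0$.

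Add a constant to $\psi$ so that the minimum is $0$. Then $\psi<T/2$, and $v=0$ for $s<\psi(x)$. Let $\omega(s)$ be smooth, equal to $1$ for $s\le3T/4$ and to $0$ near $T$. The function $\hat v:=\int e^{-\lambda s}\omega v\,ds$ is in the domain of $G$, and
\begin{equation}\label{eq:vhat}
\|e^{\lambda\psi}\hat v\|=O(1),\qquad\big\|e^{\lambda\psi}(\lambda+A(\partial))\hat v\big\|=O(e^{-\lambda T/4}).
\end{equation}

Suppose that $L(x_0,\nabla\psi(x_0))\ne0$. Choose a quadratic polynomial $\phi(y)$ with $\phi(0)=\psi(0)$ and $\phi\le\psi-|y|^2$ near $0$. By \eqref{eq:adjoint}, Lemma \ref{lem:profile}(i) applies to the adjoint problem with the phase $-\phi$. For each polynomial $q$, Lemma \ref{lem:truncate} then yields $W:=\chi\chi_1e^{\lambda\phi}w^\lambda(y,\lambda z)$ with $R^tW_+-W_-=\chi e^{\lambda\phi}q$ and
\begin{equation}\label{eq:W}
\|e^{-\lambda\psi}W\|=O(1),\qquad\big\|e^{-\lambda\psi}(\lambda-A(\partial))W\big\|=O(e^{-c\lambda}).
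\end{equation}
The constant $c\in\,]0,T/4[$ does not depend on $q$. Green's formula, \eqref{eq:vhat} and \eqref{eq:W} give
$$
\int_\Gamma\hat v_-\cdot q\ \chi\,e^{\lambda\phi}
\ =\ \big((\lambda+A(\partial))\hat v,W\big)-\big(\hat v,(\lambda-A(\partial))W\big)\ =\ O(e^{-c\lambda}).
$$
The left side is the Laplace transform of the compactly supported distribution
$$
s\ \mapsto\ \int_\Gamma(\omega v_-)\big(s+\phi(y),y\big)\cdot q(y)\,\chi(y).
$$
By Lemma \ref{lem:laplace} this vanishes for $s<c$. Polynomials are dense in $C^\infty$, so $\chi\,\omega\,v_-=0$ for $s<\phi(y)+c$. Thus $v_-=0$ near $(s_0,x_0)$. Now (F2) gives $(s_0,x_0)\notin X$, a contradiction.
\end{proof}

The next lemma is a version of the propagation of normals to a closed set \cite[Theorem 8.5.9]{H}. We include a short proof.

\begin{lemma}\label{lem:ray}
Let $\tau(x_0)=0$, and let $(x(\sigma),\eta(\sigma))$ be the Hamiltonian trajectory of $L$ in $T^*\Gamma$ starting at $(x_0,0)$. Then $a(x_0)=0$, and for small $|\sigma|$,
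\begin{equation}\label{eq:action}
\tau(x(\sigma))\ =\ \int_0^\sigma\eta\cdot\dot x\ d\sigma'.
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{lem:holmgren} with $\psi=0$ gives $a(x_0)=0$, so $L=0$ on the trajectory. Fix a small $\eps>0$. For $k=1,2$ and small $|\sigma|$, let $\psi^k_\sigma$ be the smooth solution on $\Gamma$ of
$$
\partial_\sigma\psi^k+L(x,\nabla\psi^k)=0,\qquad\psi^k_0=-k\eps\,|x-x_0|^2 .
$$
Set $m_k(\sigma):=\min(\tau-\psi_\sigma^k)$. At a minimum point, $\partial_\sigma\psi^k=0$ by Lemma \ref{lem:holmgren}. Hence $m_k(\sigma')\le m_k(\sigma)+C(\sigma'-\sigma)^2$ for all small $\sigma,\sigma'$. It follows that $m_k$ is constant, equal to $m_k(0)=0$.

The difference $\psi^1-\psi^2$ solves a homogeneous linear transport equation. So for each $\sigma$ it is nonnegative and vanishes at exactly one point. This point is $x(\sigma)$, since by the method of characteristics both functions equal the right side of \eqref{eq:action} there. Now $\psi^2_\sigma\le\psi^1_\sigma\le\tau$, and $\psi_\sigma^2=\tau$ at some point. That point can only be $x(\sigma)$.
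\end{proof}

\begin{theorem}[Backward uniqueness]\label{thm:unique}
Suppose that $\Gamma$ and $R$ are real analytic, and that $\beta<0$ at every point where $\det R=0$. Then there are no disappearing solutions.
\end{theorem}

\begin{proof}
Otherwise Lemma \ref{lem:ray} applies. Since $\dot x(0)=b(x_0)$ and $\dot\eta(0)=-\nabla a(x_0)$, it gives
$$
0\ \le\ \tau(x(\sigma))\ =\ \tfrac12\,\beta(x_0)\,\sigma^2+O(|\sigma|^3).
$$
Thus $\beta(x_0)\ge0$ at a point where $\det R=0$.
\end{proof}

\section{Open sets of boundary conditions.}

Let $\Gamma$ be real analytic. Denote by $\cB$ the set of real analytic strictly dissipative $R$, with the $C^1$ topology. Let $\cB_+$ consist of those $R$ for which $\beta>0$ at some point of $\Gamma_0$, and $\cB_-$ of those for which $\beta<0$ on all of $\Gamma_0$. The set $\cB_+$ is open because $\nabla a\ne0$ where $\beta\ne0$. The set $\cB_-$ is open by compactness. Disappearing solutions exist for every $R\in\cB_+$ and for no $R\in\cB_-$.

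Call the system {\it coupled} at a unit vector $\nu$ if $P_+A(\eta)P_-\ne0$ for some $\eta$, where $P_\pm$ are the spectral projections of $A(\nu)$. One can always take $\eta\perp\nu$. By \eqref{eq:Sprime}, the system is coupled at $n(x)$ exactly when $S'\neq0$ at $x$.

\begin{theorem}[Stable disappearing solutions]\label{thm:open}
{\rm(i)} If the system is coupled at some $\nu$, then $\cB_+$ is not empty, and its closure contains $R=0$. This is the case for every elliptic system.

{\rm(ii)} If $d\le4$ and the system is coupled at $n(x)$ for all but finitely many $x\in\Gamma$, then $\cB_+\cup\cB_-$ is open and dense in $\cB$.
\end{theorem}

\begin{proof}
(i) Since $\Gamma$ is compact, $\nu=n(x_0)$ for some $x_0$. Choose $\alpha$ and unit vectors $e,f$ with $\langle S'[\alpha]e,f\rangle>0$ at $x_0$. Every $1$-jet of $R$ at $x_0$ is attained by $R=P_+M(x)P_-$ with an affine matrix function $M$. So we can arrange that $R(x_0)$ has kernel $\R e$ and range $f^\perp$, and that $\langle(\nabla R)e,f\rangle=\alpha$. By \eqref{eq:beta2}, $\eps R\in\cB_+$ for all small $\eps>0$.

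Suppose that an elliptic system is nowhere coupled. Since $P_++P_-=I$, first order perturbation theory shows that $P_-$ has zero derivative on the unit sphere. So it is constant, which contradicts $P_-(-\nu)=P_+(\nu)$.

(ii) Consider $R+P_+MP_-$ with a small constant matrix $M$. Matrices of corank at least two have codimension at least $4>\dim\Gamma$. By transversality, for almost every $M$ the corank is at most one everywhere, and is zero at the finitely many exceptional points. So we may assume that $R$ has these properties.

If $R\notin\cB_+\cup\cB_-$, then $\beta(x_0)=0$ at some $x_0\in\Gamma_0$, and the system is coupled at $n(x_0)$. The trilinear form $(\alpha,e,f)\mapsto\langle S'[\alpha]e,f\rangle$ is a nonzero harmonic polynomial. It therefore takes positive values arbitrarily near each of its zeros. Nearby triples, with $e,f$ normalized, come from nearby $1$-jets of $R$. By \eqref{eq:beta2}, $R$ is in the closure of $\cB_+$.
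\end{proof}

\begin{corollary}
If $\beta<0$ at some point of $\Gamma_0$, the closed span of the generalized eigenvectors of $G$ has infinite codimension. Under the hypotheses of Theorem \ref{thm:open}{\rm(ii)}, for $R$ in an open dense subset of $\cB$, the operators $V(t)$ and $V(t)^*$, $t>0$, are both injective if and only if $\Gamma_0$ is empty.
\end{corollary}

\begin{proof}
In the first case ${\rm Ker}\,V(t)^*$ is infinite dimensional, by \eqref{eq:adjoint} and Theorem \ref{thm:exist}. It is orthogonal to the range of $V(t)$, which contains the generalized eigenvectors. For the second assertion take $R\in\cB_+\cup\cB_-$, and apply Theorems \ref{thm:exist} and \ref{thm:unique} to $G$ and $G^*$.
\end{proof}

\begin{remark}\rm
Consider isotropic elasticity in $\R^3$ with unit density and wave speeds $c_P,c_S$. The system for the velocity $v$ and the stress $\sigma$ is symmetric for the energy scalar product and has constant rank $6$. One has
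$$
\langle A(\eta)(v,\sigma),(v',\sigma')\rangle\ =\ v'\cdot\sigma\eta+v\cdot\sigma'\eta .
$$
For orthonormal $\nu,\eta$, the vectors
$$
\Big(\nu\,,\ -\frac{(c_P^2-2c_S^2)I+2c_S^2\,\nu\otimes\nu}{c_P}\Big),\qquad
\big(\eta\,,\ c_S(\eta\otimes\nu+\nu\otimes\eta)\big)
$$
are eigenvectors of $A(\nu)$ with eigenvalues $-c_P$ and $c_S$. On this pair the form above equals $(2c_S-c_P)(c_P+c_S)/c_P$. So both parts of Theorem \ref{thm:open} apply, for every analytic $\Gamma$, if $c_P\ne2c_S$. This excludes only the Poisson ratio $1/3$.
\end{remark}

\section{Maxwell's equations.}

Let $\varepsilon$ be a constant positive definite symmetric matrix, and consider
\begin{equation}\label{eq:maxwell}
\varepsilon E_t=\curl B,\qquad B_t=-\curl E .
\end{equation}
This system has constant rank $4$ and is symmetric for the scalar product $\varepsilon E\cdot E'+B\cdot B'$. Since $\dive\varepsilon E$ and $\dive B$ are independent of $t$, they vanish for every disappearing solution.

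\begin{theorem}\label{thm:maxwell}
Let $\Gamma\subset\R^3$ be real analytic.

{\rm(i)} If $\varepsilon$ is not a multiple of the identity, then \eqref{eq:maxwell} has disappearing solutions for all $R$ in a nonempty open subset of $\cB$ whose closure contains $R=0$.

{\rm(ii)} If $\varepsilon$ is a multiple of the identity, then for all $R$ in an open dense subset of $\cB$ it has none.
\end{theorem}

\begin{proof}
(i) Let $\kappa=\varepsilon^{-1}$, and let $\nu$ be a unit vector which is not an eigenvector of $\kappa$. Choose a direct orthonormal basis $e_1,e_2,e_3=\nu$ in which $\kappa_{12}=0$, and put $c_j=\sqrt{\kappa_{jj}}$. Then $(E,B)=(\kappa e_1,c_1e_2)$ and $(E',B')=(\kappa e_2,c_2e_1)$ are eigenvectors of $A(\nu)$ with eigenvalues $-c_1$ and $c_2$. Moreover
$$
\langle A(\eta)(E,B),(E',B')\rangle\ =\ -\eta\cdot(E'\wedge B+E\wedge B')\ =\ c_1\kappa_{23}\,\eta_1-c_2\kappa_{13}\,\eta_2 .
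$$
This is not identically zero, so Theorem \ref{thm:open}(i) applies.

(ii) By scaling take $\varepsilon=I$. Identify $\Sigma_\pm$ with the tangent plane, so that $u_\pm=(E_{\rm tan}\pm n\wedge B)/\sqrt2$. With $k=\sqrt{1-|\eta|^2}$ and $\omega=kn-\eta$, the bounded solutions of \eqref{eq:ode} with $F=0$ are $e^{-kZ}(E,\omega\wedge E)$, $E\perp\omega$. If $E\perp n,\eta$, then $n\wedge B=-kE$. If $B\perp n,\eta$, then $E_{\rm tan}=-k\,n\wedge B$. Therefore
\begin{equation}\label{eq:Smaxwell}
S(x,\eta)\ =\ \frac{|\eta|^2I-2\,\eta\otimes\eta}{(1+k)^2}\,.
\end{equation}
Thus $L$ is even in $\eta$. Let $Q(x):=\nabla^2_\eta L(x,0)$. Where $R$ has corank one, the quadratic form of $Q$ is a nonzero multiple of $|\eta|^2\,e\cdot f-2(e\cdot\eta)(f\cdot\eta)$. This is a nonzero form of trace zero on a plane, so $Q$ is invertible there.

Let $\cB_0$ consist of those $R\in\cB$ for which $\nabla a\ne0$ on $\Gamma_0$, and $\nabla a\cdot Q\nabla a$ does not vanish identically on any component of $\Gamma_0$. This set is open. To see that it is dense, first obtain $\nabla a\ne0$ on $\Gamma_0$ by transversality, as in Theorem \ref{thm:open}(ii). Then $\Gamma_0$ is a finite union of analytic closed curves. Pick a point on each. Adding $P_+M(x)P_-$ with a small polynomial $M$, we can change $\nabla a$ at these points by arbitrary small vectors while keeping $R$, and hence $Q$, fixed there. This gives the second property.

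Suppose that $R\in\cB_0$ has a disappearing solution, and let $\tau(x_0)=0$. Since $L$ is even, in Lemma \ref{lem:ray} the function $x(\sigma)$ is even and $\eta(\sigma)$ is odd. The left side of \eqref{eq:action} is then even and the right side is odd. So $\tau(x(\sigma))=0$, and consequently $a(x(\sigma))=0$. Now $\dot x(0)=0$ and $\ddot x(0)=-Q\nabla a\ne0$. Differentiating $a(x(\sigma))=0$ twice gives $\nabla a\cdot Q\nabla a=0$ at $x_0$.

This holds at every zero of $\tau$, hence on the arc of $\Gamma_0$ traced by $x(\sigma)$. By analyticity it holds on a whole component of $\Gamma_0$, contrary to $R\in\cB_0$.
\end{proof}

\begin{remark}\label{rem:vacuum}\rm
The exceptional set in (ii) need not be empty. The singular spherical waves of Georgiev, discussed in \cite{CPR1}, give an example once their center is moved. Let $\Omega=\{|x|>1\}$, $\varepsilon=I$, $0<|x_*|<1$, $\rho=|x-x_*|$ and $\omega=\nabla_x\rho$. Let $H$ be a stereographic coordinate on the unit sphere with pole $-x_*/|x_*|$. For $0\ne k\in C_0^\infty(]1-|x_*|,1[)$ set
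$$
E=k(t+\rho)\,\nabla_x\big(H(\omega)\big),\qquad B=-\omega\wedge E .
$$
Since $H$ is harmonic, these fields solve \eqref{eq:maxwell} away from one ray. For $t\ge0$ they vanish near the part of that ray in $\overline\Omega$, and for $t\ge|x_*|$ they vanish in $\Omega$. They satisfy \eqref{eq:bc} with $R(x)$ equal to the matrix \eqref{eq:Smaxwell} at $\eta=\omega_{\rm tan}$. This condition is analytic, strictly dissipative and independent of time, so it is an example of the kind asked for in \cite{CPR1}.
\end{remark}

\section{An example without analyticity.}\label{sec:smooth}

Let $\Omega=\{|x|>1\}\subset\R^3$, and fix $\theta\in\R^3$ with $0<|\theta|<1$. For $U=(p,w)\in\R\times\R^3$ put $A^0(\xi)U=(\xi\cdot w,\,p\,\xi)$. Consider
\begin{equation}\label{eq:convected}
\big(I-A^0(\theta)\big)\,\partial_tU=A^0(\partial)U,\qquad w\cdot n+\gamma(x)\,p=0\quad{\rm on}\ \ \Gamma .
\end{equation}
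This is a first order form of the wave equation of a uniform subsonic flow, in rescaled variables. It takes the form \eqref{eq:system} for $u=(I-A^0(\theta))^{1/2}U$. Its strictly dissipative conditions are exactly those in \eqref{eq:convected} with $\gamma>0$.

\begin{theorem}\label{thm:smooth}
Let $\gamma\in C^\infty(\Gamma)$ with $0<\gamma<1$, and set $\tilde a:=|\theta_{\rm tan}|^2+\gamma^2-1$. If $\tilde a=0$ and $\theta_{\rm tan}\cdot\nabla\tilde a<0$ at some point $x_0$, then \eqref{eq:convected} has a disappearing solution. The hypothesis is open in $C^1$, and it holds for every constant $\gamma$ with $1-|\theta|^2<\gamma^2<1$.
\end{theorem}

\begin{proof}
The hypothesis is open because $\nabla\tilde a(x_0)\ne0$. For constant $\gamma$, take $x_0$ with $\theta\cdot x_0=(|\theta|^2+\gamma^2-1)^{1/2}$.

With $\Box=\partial_s^2-\Delta$, consider
\begin{equation}\label{eq:wave}
\Box\Phi=F\quad{\rm in}\ \ \R\times\Omega,\qquad\partial_n\Phi=\gamma\,\partial_s\Phi\quad{\rm on}\ \ \R\times\Gamma .
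\end{equation}
If $\Phi$ solves this with $F=0$ in $\{s-\theta\cdot x\le\eps\}$, then
\begin{equation}\label{eq:U}
U(t,x)\ :=\ (-\partial_s\Phi,\nabla_x\Phi)(\eps+\theta\cdot x-t,\,x)
\end{equation}
solves \eqref{eq:convected} for $t\ge0$.

{\it Solvability of \eqref{eq:wave}.} Let $\Lambda(\lambda)$ be the Dirichlet to Neumann map of $\lambda^2-\Delta$ in $\Omega$. It is diagonal on spherical harmonics. The eigenvalues of $\Lambda(\lambda)-\lambda$ are rational functions, bounded in ${\rm Re}\,\lambda\ge0$, with real part at least $1$ on the imaginary axis \cite[Theorem 2.6.1]{N}. By the minimum principle the last bound holds for ${\rm Re}\,\lambda\ge0$. Adding the bounded accretive operator $\lambda(1-\gamma)$ shows that $\Lambda(\lambda)-\lambda\gamma$ has an inverse of norm at most $1$ on $L^2(\Gamma)$.

So for ${\rm Re}\,\lambda\ge1$ the Laplace transform of \eqref{eq:wave} has a unique solution, holomorphic in $\lambda$. The estimates for the Dirichlet problem, Green's formula and elliptic regularity give $\|\hat\Phi\|_{H^2}\le C|\lambda|^4\|\hat F\|_{L^2}$. Hence, if $N$ is large and $F\in C^{N-1}$ has compact support, \eqref{eq:wave} has a solution $\Phi_1\in C^4(\R;H^2(\Omega))$ which vanishes for large negative $s$. By finite speed in $\Omega$, $\Phi_1=0$ for $s<|x|-C$.

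{\it A singular approximate solution.} Apply the construction \eqref{eq:eikonal}, now with smooth data, to the Hamiltonian $|\eta+\theta_{\rm tan}|^2+\gamma^2-1$. It gives a function $\psi$ on $\Gamma$ near $x_0$ with $|\nabla\psi|^2=1-\gamma^2$, such that $\psi-\theta\cdot x$ has a nondegenerate minimum $0$ at $x_0$. Extend $\psi$ into $\Omega$ by $|\nabla_x\psi|=1$ and $\partial_n\psi=-\gamma$. At $x_0$,
$$
(\theta\cdot n)^2\ =\ |\theta|^2+\gamma^2-1\ <\ \gamma^2 .
$$
So $\psi-\theta\cdot x$ increases into $\Omega$, and $x_0$ is also a strict local minimum on $\overline\Omega$.

Set $\Phi_0:=\sum_{j=3}^Nc_j(x)\,Y_j(s-\psi)$, where $c_2=0$, $c_3(x_0)=1$ and
$$
2\nabla_x\psi\cdot\nabla_xc_j+(\Delta\psi)\,c_j\ =\ \Delta c_{j-1}.
$$
First solve this equation on $\Gamma$ with the normal derivative of $c_j$ omitted, which is possible since $\gamma<1$. Then solve it in $\Omega$ with these boundary values. It follows that $\partial_nc_j=0$. So $\Phi_0$ satisfies the boundary condition, and $\Box\Phi_0=-(\Delta c_N)Y_N(s-\psi)$. For small $\eps$, in the region $\{s-\theta\cdot x<2\eps\}$ the function $\Phi_0$ is supported near $x_0$. Extend it by zero in that region.

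{\it Conclusion.} Multiply $\Box\Phi_0$ by a cutoff in $s-\theta\cdot x$ which equals $1$ on $]-\infty,\eps]$ and vanishes near $[2\eps,\infty[$. Let $\Phi_1$ solve \eqref{eq:wave} with this $F$, and define $U$ by \eqref{eq:U} with $\Phi=\Phi_0-\Phi_1$. Since $|\theta|<1$, $U$ is a finite energy solution with compact support in $[0,\infty[\,\times\overline\Omega$. It is not zero, because $\partial_s^4\Phi_0$ contains the term $c_3\,\delta(s-\psi)$ while $\partial_s^4\Phi_1$ is locally square integrable.
\end{proof}

\end{document}
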